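\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}

\newcommand{\CC}{{\mathbb C}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cM}{{\mathcal M}}
\newcommand{\cV}{{\mathcal V}}
\newcommand{\GL}{{\rm GL}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Res}{Res}

\allowdisplaybreaks

\title{Fourier Duality of Tau Functions of Quantum Curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Luu and Schwarz showed that the formal connections attached to the two KP deformations of a quantum curve of co-prime bi-degree are Fourier dual. We prove a duality of the KP orbits themselves, in every bi-degree, and compute the ratio of the two $\tau$-functions in closed form. The same theorem determines how the isomonodromic $\tau$-function changes under the Fourier transform, for any number of poles of any order.
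\end{abstract}

\section{Introduction}

A quantum curve of bi-degree $(p,q)$, in the sense of \cite{SCH}, consists of two operators $P,Q\in\CC[\![x]\!][\partial_x]$ of orders $p,q\ge 1$ that solve the string equation
$$[P,Q]=1.$$
Put $N=p+q$ and suppose that $P$ is normalized, that is, $P=\partial_x^p+O(\partial_x^{p-2})$. The first $N$ KP flows then move the curve in a family with times $t_1,\dots,t_N$ and $\tau$-function $\tau(t)$. The pair $(Q,-P)$ also solves the string equation. It gives a second family, with times $\hat t_1,\dots,\hat t_N$ and $\tau$-function $\hat\tau(\hat t)$.

Building on \cite{LUU}, Luu and Schwarz \cite[Theorem 1]{LS} compared the two families for co-prime $p$ and $q$, on the locus $t_N=p/N$, $t_{N-1}=0$ where both operators are normalized. They proved that the companion matrix connections on the formal punctured disc correspond under the local Fourier transform, and deduced the relation between $t$ and $\hat t$. The isomorphism class of such a connection depends only on the times. In bi-degree $(2,3)$, for instance, all solutions of the first Painlev\'e equation give the same class. Their theorem therefore does not compare $\tau$ with $\hat\tau$, and our purpose is to make this comparison.

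The answer involves a Legendre transform. Let $\xi(z)=\sum_{k=1}^N t_kz^k$, and expand the critical value of $z\mapsto \xi(z)-z^pw^q$ for large $w$ as $\sum_{k\le N}s_kw^k$. The coefficients with $k>0$ are the dual times, $\hat t_k=s_k$. The coefficients with $k<0$ are lost in \cite{LS} as a gauge ambiguity, but they determine the ratio of the $\tau$-functions:
\begin{equation}\label{intro}
\log\tau(t)-\log\hat\tau(\hat t)=\frac12\sum_{k=1}^{N}k\,s_ks_{-k}-\frac{pq-1}{24q}\log t_N+\textrm{const}.
\end{equation}
We prove this in Theorem \ref{curves} for all $p$ and $q$, for every solution of the string equation, and with all $N$ times flowing. For example, take $(p,q)=(3,2)$, $t_4=0$ and $t_5=3/5$. Then \eqref{intro} reads
\begin{equation}\label{example}
\log\tau_{3,2}(t_1,t_2,t_3)=\log\tau_{2,3}\big(t_1-\tfrac34t_3^2,\,t_2,\,t_3\big)
-\frac{t_1^2t_3}{4}-\frac{t_1t_2^2}{3}+\frac{t_1t_3^3}{8}-\frac{9t_3^5}{320}+\textrm{const}.
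\end{equation}

Formula \eqref{intro} is a special case of our main result, Theorem \ref{main}. That theorem also covers matrix operators, and modules over the Weyl algebra with several singular points, ramified or not. In Section \ref{iso-section} we deduce that the Fourier transform multiplies the $\tau$-function of Jimbo, Miwa and Ueno \cite{JMU} by an explicit product of local factors.

Several parts of this picture are known. Fukuma, Kawai and Nakayama \cite{FKN} found the change of times in the co-prime case, together with the difference of the second $t_1$-derivatives of $\log\tau$ and $\log\hat\tau$; see \cite[Section 4]{LS}. The isomorphism class of a local Fourier transform was computed in general in \cite{FAN}, \cite{GRA}, \cite{SAB}. Kharchev and Marshakov \cite{KM} related the two points of the Sato Grassmannian by an integral transform, and our operator $F$ is an algebraic version of it. Alexandrov and Belavin \cite{AB} recently used determinants of this transform to relate the $\tau$-functions of the $(2,p)$ series. For expansions in $\hbar$ around a spectral curve, the duality is the $x$--$y$ swap of topological recursion \cite{ABDKS}, \cite{DSV}, whose effect on free energies is studied in \cite{EO}, \cite{HOC}.

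For isomonodromic deformations the duality goes back to Harnad \cite{HAR}, and a Grassmannian interpretation appears in \cite{HI}. Boalch \cite{BOA} extended it to simply-laced systems, and Yamakawa \cite{YAM} treated the deformation equations for unramified singularities. Alameddine and Marchal \cite{AM} compared the two $\tau$-functions for the fourth Painlev\'e equation. To our knowledge, neither the closed formula \eqref{intro} nor the general transformation law of Theorem \ref{iso} has appeared before.

Our proof uses no expansion in $\hbar$. The traces and the cocycle in it are those of Tate \cite{TAT}, and we evaluate them on commutators much as Kac and Schwarz \cite{KS} do in deriving the Virasoro constraints.

\section{Quantum curves}

Throughout, $R$ is the ring of formal, or of convergent, complex power series in finitely many parameters, and $d$ is the differential with respect to these parameters. We write $\Res_z$ for the coefficient of $z^{-1}$.

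\subsection{Normal forms}

We begin with the local models, which we call \emph{branches}. A branch has a type $(p,q)$, where $p$ and $q$ are non-zero integers, and an exponent $\theta\in\mathfrak{gl}_n(\CC)$. With $N=p+q$, we allow two cases:
\begin{itemize}
\item \emph{irregular}: $N\ge1$ and $\theta$ is arbitrary;
\item \emph{regular}: $(p,q)=\pm(1,-1)$ and $\theta$ has no integer eigenvalue.
\end{itemize}
The times of the branch are elements $t_1,\dots,t_N,a,b$ of $R$. Here $t_N$ is a unit if $N\geq 1$, $a=0$ unless $p<0$, and $b=0$ unless $q<0$. Put $\xi=\sum_{k=1}^Nt_kz^k$. The branch is the module $H=R(\!(z^{-1})\!)^n$ with the operators $P=a+P_0$ and $Q=b+Q_0$, where
$$P_0=z^p,\qquad Q_0=\frac{1}{pz^p}\Big(z\xi'(z)+\theta+\frac{p-1}{2}-z\partial_z\Big).$$
One has $[P,Q]=1$. The connection
$$\nabla=d-B,\qquad B=d\xi+P\,db-Q\,da,$$
is flat and commutes with $P$ and $Q$. This follows because $d-d\xi$ commutes with $P_0$ and $Q_0$, and at least one of $a,b$ is zero. We will often use the operator $E=P_0Q_0-\frac12$, which satisfies
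\begin{equation}\label{sl2}
[E,Q_0]=Q_0,\qquad [E,P_0]=-P_0,\qquad [P_0^2,Q_0^2]=4E.
\end{equation}
Negative values of $p$ or $q$ are needed only in Section \ref{iso-section}.

\subsection{Symbols}

Fix an irregular branch. In this subsection we treat $\theta$ as an indeterminate and put $K=R[\theta]$. Let $\cA=K[\sigma](\!(z^{-1})\!)$ act on $K(\!(z^{-1})\!)$ by
$$\big(z^mf(\sigma)\big)\cdot z^j=f\big(j+\tfrac{m+1}{2}\big)z^{j+m}.$$
Thus $\sigma$ acts as $z\partial_z+\frac12$, and composition of operators is given by
\begin{equation}\label{star}
z^mf(\sigma)\circ z^lg(\sigma)=z^{m+l}f(\sigma+\tfrac l2)\,g(\sigma-\tfrac m2).
\end{equation}
Put
$$y=\frac{\xi'(z)}{pz^{p-1}},\qquad y_\theta=y+\frac{\theta}{pz^p},\qquad Y=y_\theta-\frac{\sigma}{pz^p}.$$
The symbol of $Q_0$ is $Y$, and the symbol of $E$ is $z^py_\theta-\sigma/p$. Choose $c\in R$ with $c^q=Nt_N/p$, so that the term of highest degree in $Y$ is $c^qz^q$.

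Give $z$ weight $1$ and $\sigma$ weight $N$. Let $\cA^m$ consist of the series all of whose monomials have weight at most $m$. In the Taylor expansion of \eqref{star}, each derivative lowers the weight by $N$, and the term with one derivative is antisymmetric. Hence $\cA^m\circ\cA^l\subset\cA^{m+l}$. Moreover, if $A\in\cA^m$ and $C\in\cA^l$ commute, then
\begin{equation}\label{commuting}
A\circ C\equiv A\cdot C \mod \cA^{m+l-2N},
\end{equation}
where the dot is the commutative product of symbols.

\begin{lem}\label{root}
There is a unique $W\in\cA$ with leading term $cz$ such that $W^q=Q_0$. It commutes with $d-d\xi$ and satisfies $[E,W]=W/q$. For all $k\in\ZZ$ the operator $W^k$ lies in $\cA^k$, and
\begin{equation}\label{power}
W^k\equiv Y^{k/q}\mod\cA^{k-2N},
\end{equation}
where $Y^{k/q}=c^kz^k+\cdots$ is the commutative power.
\end{lem}

\begin{proof}
Let $r=|q|$. We need an $r$-th root of $Q_0^{r/q}\in\cA^r$, where for $q<0$ the inverse is given by a geometric series. Suppose $W_1$ and $W_2$ have leading term $cz$, and $\Delta$ has leading term $z^mf(\sigma)$. Then $\sum_{i=0}^{r-1}W_1^i\Delta W_2^{r-1-i}$ has leading term
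$$c^{r-1}z^{m+r-1}\sum_{i=0}^{r-1}f\big(\sigma+\tfrac{r-1}{2}-i\big).$$
The map taking $f$ to this last sum is a degree-preserving bijection of $K[\sigma]$. So $W$ can be constructed one power of $z$ at a time, and every correction lies in $\cA^1$.

It also follows that $\sum_i W_1^i\Delta W_2^{r-1-i}=0$ forces $\Delta=0$. Taking $\Delta=W_1-W_2$ gives uniqueness. Taking $W_1=W_2=W$ and $\Delta=[d-d\xi,W]$ or $\Delta=[E,W]-W/q$ gives the two commutation relations.

By \eqref{commuting}, the operator $W^k$ agrees modulo $\cA^{k-2N}$ with the $k$-th commutative power of the symbol of $W$. For $k=q$ this says that the $q$-th commutative power lies in $Y\cdot(1+\cA^{-2N})$. Raising to the power $k/q$ gives \eqref{power}.
\end{proof}

\subsection{KP-flows and $\tau$-functions}

Now let $H$ be a finite direct sum of branches, on which $z,P,Q,\nabla$ act summand by summand. Write $H=H_+\oplus H_-$, where $H_+$ consists of the polynomials and $H_-$ of the series in negative powers of $z$. Let $\pi$ be the projection onto $H_+$.

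Apart from the connections, all our operators $A$ are $R$-linear and continuous: for each $j$ there is an $i$ with $Az^jH_-\subset z^iH_-$ and $Az^{-i}H_-\subset z^{-j}H_-$. Suppose that for some $j$ an operator $T$ vanishes on $z^{-j}H_-$ and has image in $z^jH_-$. Then its matrix has only finitely many non-zero diagonal entries, and $\tr T$ denotes their sum. Such operators form an ideal, and $\tr(TA)=\tr(AT)$ because both sides are the same finite double sum.

For any projection $\pi_1$ with kernel $H_-$, the operator $\pi_1A(1-\pi_1)$ lies in this ideal. We put
$$\gamma_{\pi_1}(A,C)=\tr\big(\pi_1A(1-\pi_1)C\big)-\tr\big(\pi_1C(1-\pi_1)A\big).$$
On a single branch one reads off from the matrices that, for $m\ge1$,
\begin{equation}\label{cocycle}
\gamma_\pi\big(z^mf(\sigma),z^{-m}g(\sigma)\big)=\sum_{j=0}^{m-1}\tr\,(fg)\big(j-\tfrac{m-1}{2}\big).
\end{equation}
The trace on the right is taken over $\CC^n$. Also $\gamma_\pi(z^mf,z^lg)=0$ unless $m=-l\ne0$.

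\begin{lem}\label{trace}
Let $\pi_1,\pi_2$ be projections with kernel $H_-$, and let $\delta=\pi_2-\pi_1$.
\begin{enumerate}
\item[(a)] If $AH_-\subset H_-$, then $\tr(\delta A)=0$.
\item[(b)] If $A$ and $C$ preserve the image of $\pi_1$, then $\gamma_{\pi_1}(A,C)=0$.
\item[(c)] For all $A$ and $C$ one has $\tr(\delta[A,C])=\gamma_{\pi_2}(A,C)-\gamma_{\pi_1}(A,C)$.
\end{enumerate}
\end{lem}

\begin{proof}
The operator $\delta$ vanishes on $H_-$ and has image in $H_-$. In (a) the same is true of $\delta A$, so its diagonal is zero. In (b), use cyclicity to insert $\pi_1$ at the right end of both traces, and note that $(1-\pi_1)A\pi_1=(1-\pi_1)C\pi_1=0$. For (c), the difference $\tr(\pi_2A(1-\pi_2)C)-\tr(\pi_1A(1-\pi_1)C)$ equals
$$\tr(\delta AC)-\tr(\delta A\pi_1C)-\tr(\delta C\pi_1A)-\tr(\delta A\delta C).$$
The sum of the last three terms is symmetric in $A$ and $C$.
\end{proof}

An \emph{orbit} is an $R$-submodule $V\subset H$ that is stable under $P$, $Q$ and $\nabla$ and satisfies $H=V\oplus H_-$. The last condition says that $V$ lies in the big cell of the Sato Grassmannian. Let $\pi_V$ be the projection onto $V$ along $H_-$. Stability under $\nabla$ means that
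\begin{equation}\label{riccati}
d\pi_V=(1-\pi_V)B\pi_V.
\end{equation}
The $\tau$-function of the orbit is defined, up to a constant factor, by
\begin{equation}\label{tau}
d\log\tau_V=\tr\big((\pi_V-\pi)B\big).
\end{equation}
The right side is closed. Indeed, by \eqref{riccati} and the flatness of $\nabla$, its differential has components
$$-\gamma_{\pi_V}(B_i,B_j)+\tr\big((\pi_V-\pi)[B_i,B_j]\big)=-\gamma_\pi(B_i,B_j),$$
and these vanish because the components $B_i$ of $B$ preserve $H_+$.

\subsection{Companion matrix connections}\label{companion}

We recall from \cite{SCH}, \cite{LS} how a quantum curve gives an orbit. Pseudodifferential operators act on $\CC(\!(z^{-1})\!)$ through $\partial_x\mapsto z$ and $x\mapsto-\partial_z$, and in this way they become elements of $\cA$. By Sato's theorem, $S\mapsto SH_+$ is a bijection from the monic operators of order zero to the big cell.

Let $(P,Q)$ be a quantum curve with $P$ normalized, and choose such an $S$ with $SPS^{-1}=z^p$. The string equation gives $SQS^{-1}=\beta(z)-p^{-1}z^{1-p}\partial_z$, where $\beta$ is a Laurent series of degree $q$. Multiplying $S$ by a series in $1+z^{-1}\CC[\![z^{-1}]\!]$ removes the terms of $\beta$ below $z^{-p}$. We obtain a branch of type $(p,q)$ with $n=1$ and some times $t^0$, and a subspace $V^0=SH_+$ stable under its two operators. By \eqref{cocycle} and Lemma \ref{trace}, the exponent is
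$$\theta=\gamma_\pi(P_0,Q_0)=\gamma_{\pi_{V^0}}(P_0,Q_0)=0.$$

Take $R=\CC[\![t-t^0]\!]$ and $g=\exp\sum_k(t_k-t_k^0)z^k$. The KP orbit of the curve is $V=gV^0$, understood modulo each power of the maximal ideal of $R$. By \eqref{riccati} it is the only orbit that reduces to $V^0$ at $t=t^0$. The usual KP $\tau$-function is the determinant of $g^{-1}\pi g\pi_{V^0}$ on $H_+$, see \cite{SW}, and its logarithmic derivative is \eqref{tau}.

Writing $V=S(t)H_+$ and conjugating the operators of the branch by $S(t)^{-1}$ gives the KP family $(P(t),Q(t))$. The vectors $\pi_V(1),\dots,\pi_V(z^{p-1})$ form a basis of $V$ over $R[z^p]$ and a basis of $H$ over $R(\!(z^{-p})\!)$. So the branch $H$, with coordinate $P_0$ and covariant derivative $-Q_0$, is the companion matrix connection of this family.

The construction also applies to matrix operators, if $P$ is normalized and the leading coefficient of $Q$ has distinct non-zero eigenvalues. In that case one diagonalizes $\beta$ by an invertible gauge transformation over $\CC[\![z^{-1}]\!]$, see \cite{WAS}. The result is an orbit in a sum of branches of type $(p,q)$, one for each eigenvalue.

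\section{Duality of quantum curves}

Consider an irregular branch. Let $z(w)=w/c+\cdots$ be the inverse of the series $w=y(z)^{1/q}$. The Legendre transform of $\xi$ is
$$\Lambda(w)=\xi(z(w))-z(w)^pw^q=\sum_{k\le N}s_kw^k.$$
Since $z(w)$ is a critical point of $\xi(z)-z^pw^q$, we have
\begin{equation}\label{envelope}
\Lambda'(w)=-qw^{q-1}z(w)^p,\qquad d\Lambda=\sum_{k=1}^Nz(w)^k\,dt_k.
\end{equation}
In particular $s_N=-(q/N)c^{-p}$, and the Jacobian matrix of $s_1,\dots,s_N$ with respect to $t_1,\dots,t_N$ is triangular and invertible.

The \emph{dual branch} $\hat H$ has variable $w$, type $(q,p)$, the same exponent $\theta$, and times
$$\hat t_k=s_k\quad(1\le k\le N),\qquad \hat a=b,\qquad \hat b=-a.$$
This definition also makes sense for a regular branch. Objects attached to $\hat H$ carry a hat. Finally, put $\Phi=0$ for a regular branch, and for an irregular one put
$$\Phi=\frac n2\sum_{k=1}^Nk\,s_ks_{-k}+s_0\tr\theta-\kappa\log c,\qquad \kappa=\frac{\tr\theta^2}{2}+\frac{n(pq-1)}{24}.$$

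\begin{thm}\label{main}
Let $H=\bigoplus_\alpha H_\alpha$ be a finite sum of branches, and let $\hat H$ be the sum of the dual branches. There is an isomorphism $F:H\to\hat H$ with $FH_-=\hat H_-$ and
\begin{equation}\label{intertwine}
FQF^{-1}=\hat P,\qquad FPF^{-1}=-\hat Q,\qquad F\nabla F^{-1}=\hat\nabla.
\end{equation}
The map $V\mapsto FV$ is a bijection from the orbits in $H$ to the orbits in $\hat H$, and every orbit satisfies
\begin{equation}\label{duality}
\tau_V=\textrm{\rm const}\cdot\exp\Big(\sum_\alpha\Phi_\alpha\Big)\cdot\tau_{FV}.
\end{equation}
\end{thm}

\begin{proof}
We construct $F$ on each branch separately. In all computations on a single branch we may take the times to be independent parameters, since the general case follows by substitution.

\medskip\noindent\emph{Step 1: Construction of $F$.}
We look for an isomorphism with $Fz^jH_-=w^j\hat H_-$ for all $j$, independent of $a$ and $b$, such that
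\begin{equation}\label{reduced}
FQ_0F^{-1}=w^q,\qquad FEF^{-1}=-\hat E,\qquad F(d-d\xi)F^{-1}=d-d\hat\xi.
\end{equation}
Since $P_0=(E+\frac12)Q_0^{-1}$ and $\hat Q_0=(\hat E-\frac12)\hat P_0^{-1}$, these relations give $FP_0F^{-1}=-\hat Q_0$. Then \eqref{intertwine} follows from $\hat a=b$ and $\hat b=-a$.

On a regular branch, $Q_0$ is invertible by the assumption on $\theta$, and $Q_0^q$ is homogeneous of degree one. Put $F^{-1}(w^jv)=Q_0^{qj}v$ for $v\in\CC^n$. This map is independent of the times, preserves degrees and commutes with $\theta$. As $E=(\theta-\sigma)/p$ and $q=-p$, it satisfies \eqref{reduced}.

On an irregular branch we first work over $K$. Let $w_\theta(z)=y_\theta^{1/q}$, with inverse series $z_\theta(w)$, and put
$$h(w)=-qw^qz_\theta(w)^p,\qquad\textrm{so that}\qquad h(w_\theta)=-qz^py_\theta.$$
At $\theta=0$ we have $h=w\Lambda'$ by \eqref{envelope}. Differentiating $y_\theta(z_\theta)=w^q$ at $\theta=0$ gives $\partial_\theta z_\theta=-1/(pz^py')$, and hence $\partial_\theta h=wz'(w)/z(w)$. The coefficient of $\theta^j$ in $h$ is $O(w^{N-jN})$, because $y_\theta/y=1+\theta\cdot O(z^{-N})$. Writing $\log z(w)=\log(w/c)+\sum_{k\ge1}\ell_kw^{-k}$, we obtain
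\begin{equation}\label{h}
h=w\hat\xi'(w)+\theta-\sum_{k=1}^{N-1}k(s_{-k}+\theta\ell_k)w^{-k}+O(w^{-N}).
\end{equation}

By \eqref{power}, the symbol of $h(W)$ is $h(Y^{1/q})+O(z^{-1})$. We have $Y^{1/q}=w_\theta\,(1-\sigma/(pz^py_\theta))^{1/q}$ and $wh'/h=N+O(w^{-1})$. So Taylor's formula gives
\begin{equation}\label{hW}
h(W)=-qz^py_\theta+\frac Np\sigma+O(z^{-1})=-qE+\sigma+O(z^{-1}).
\end{equation}

Define $J:K(\!(w^{-1})\!)\to K(\!(z^{-1})\!)$ by $Jf=f(W)\cdot1$. As $Jw^j=c^jz^j+\cdots$, this is an isomorphism respecting the filtrations by degree, and $J^{-1}WJ=w$. By Lemma \ref{root}, the operator $J^{-1}(-qE)J+\hat\sigma$ commutes with $w$. It is therefore multiplication by its value on $1$. By \eqref{hW} and \eqref{h}, this value is
$$h+O(w^{-1})=w\hat\xi'+\theta+O(w^{-1}).$$
Conjugation by a series $g\in1+w^{-1}K[\![w^{-1}]\!]$ adds $wg'/g$ to $-\hat\sigma$, so a suitable $g$ removes the error term. Then $F=gJ^{-1}$ satisfies $FWF^{-1}=w$ and $FEF^{-1}=-\hat E$.

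The one-form $F(d-d\xi)F^{-1}-(d-d\hat\xi)$ has values in $K$-linear operators. These commute with $w$ by Lemma \ref{root}, so they are multiplication operators. They also commute with $\hat E$, so they lie in $K$. Both connections are flat, so the one-form is closed and equals $d\varphi$ for some $\varphi\in K$. Now substitute the matrix $\theta$ for the indeterminate and replace $F$ by $e^\varphi F$. This achieves \eqref{reduced}, and the bijection of orbits follows.

\medskip\noindent\emph{Step 2: The ratio of the $\tau$-functions is independent of $V$.}
Put $\pi'=F^{-1}\hat\pi F$ and $B'=F^{-1}\hat BF$. Then $\pi'$ is a projection with kernel $H_-$, and
$$d\log\tau_{FV}=\tr\big((\pi_V-\pi')B'\big).$$
By \eqref{intertwine} we have $B'-B=F^{-1}dF$, which preserves $H_-$. So Lemma \ref{trace}(a) allows us to replace $B$ by $B'$ in \eqref{tau}. Subtracting, we find
$$d\log(\tau_V/\tau_{FV})=\lambda(B'),\qquad\textrm{where}\quad\lambda(A)=\tr\big((\pi'-\pi)A\big).$$
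The right side is a sum over the branches, and it remains to prove $\lambda(B')=d\Phi$ on each of them. On a regular branch $\pi'=\pi$, so both sides vanish. On an irregular branch
$$B'=\sum_{k=1}^NW^k\,ds_k+P\,db-Q\,da,$$
and by Lemma \ref{trace}(c) we can evaluate $\lambda$ on commutators:
\begin{equation}\label{lambda}
\lambda([A,C])=\gamma_{\hat\pi}(FAF^{-1},FCF^{-1})-\gamma_\pi(A,C).
\end{equation}

\medskip\noindent\emph{Step 3: The traces.}
Note that $E$ preserves $H_+$ and $\hat E$ preserves $\hat H_+$. The term $P\,db$ occurs only if $q<0<p$. In that case $P=[P_0,E]$, the operator $P_0$ preserves $H_+$, and $\hat Q_0$ preserves $\hat H_+$. Thus $\lambda(P)=0$ by \eqref{lambda} and Lemma \ref{trace}(b). In the same way, if $p<0<q$ then $\lambda(Q)=\lambda([E,Q_0])=0$. Hence
$$\lambda(B')=\sum_{k=1}^N\lambda(W^k)\,ds_k.$$

Let $1\le k<N$. We have $[E,W^k]=(k/q)W^k$ and $\gamma_{\hat\pi}(\hat E,w^k)=0$, so
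$$\lambda(W^k)=-\frac qk\,\gamma_\pi(E,W^k).$$
Only the coefficients of $z^{-m}$ in $W^k$ with $1\le m\le N$ contribute to this cocycle. Since $W^k\in\cA^k$ and $k+m<2N$, they have degree at most one in $\sigma$. The corresponding coefficients of $E$ do not involve $\sigma$. The points in \eqref{cocycle} are symmetric about zero, so we may set $\sigma=0$. Since $-m>k-2N$, the congruence \eqref{power} then lets us replace $W^k$ by $w_\theta^k$. Therefore
$$\gamma_\pi(E,W^k)=\tr\Res_z\big((z^py_\theta)'\,w_\theta^k\big)=-\frac1q\tr\Res_w\big(h'(w)\,w^k\big),$$
and \eqref{h} gives
\begin{equation}\label{lower}
\lambda(W^k)=k\,(n\,s_{-k}+\ell_k\tr\theta)\qquad(1\le k<N).
\end{equation}

To reach $k=N$ we compute $\lambda(E)$. By \eqref{star}, the coefficient of $z^{-2p}$ in $Q_0^2$ is $p^{-2}((\theta-\sigma)^2-p^2/4)$. The mean square of the $m$ points in \eqref{cocycle} is $(m^2-1)/12$. Taking $m=2|p|$, we get for either sign of $p$
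$$\gamma_\pi(P_0^2,Q_0^2)=\frac2p\tr\Big(\theta^2+\frac{p^2-1}{12}\Big).$$
The same formula holds on $\hat H$ with $q$ in place of $p$. By \eqref{sl2} and \eqref{lambda},
$$4\lambda(E)=-\frac2q\tr\Big(\theta^2+\frac{q^2-1}{12}\Big)-\frac2p\tr\Big(\theta^2+\frac{p^2-1}{12}\Big)=-\frac{4N\kappa}{pq}.$$
The operator $-qE=qF^{-1}\hat EF$ differs from $\sum_{k=1}^Nks_kW^k$ by an operator that preserves $H_-$. Hence
\begin{equation}\label{top}
\sum_{k=1}^Nks_k\,\lambda(W^k)=\frac{N\kappa}{p}.
\end{equation}

\medskip\noindent\emph{Step 4: Integration.}
Both $z^py'(z)$ and $z^{-1}d\xi$ are polynomials in $z$. So \eqref{envelope} and the change of variables from $w$ to $z$ give
$$\Res_w(\Lambda'\,d\Lambda)=-\Res_z(z^py'\,d\xi)=0,\qquad
\Res_w\Big(\frac{z'(w)}{z(w)}\,d\Lambda\Big)=\Res_z(z^{-1}d\xi)=0.$$
In terms of coefficients, these identities say
$$\sum_{k=1}^Nk\,s_{-k}\,ds_k=\sum_{k=1}^Nk\,s_k\,ds_{-k},\qquad \sum_{k=1}^Nk\,\ell_k\,ds_k=ds_0.$$
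It follows that $\Phi_0=\Phi+\kappa\log c$ has differential $\sum_{k=1}^Nk(ns_{-k}+\ell_k\tr\theta)\,ds_k$. By \eqref{lower}, the form $\lambda(B')-d\Phi_0$ is a multiple of $ds_N$. It therefore equals $\mu\,d\log c$ for some $\mu\in R$.

To find $\mu$, consider the flow $\xi(z)\mapsto\xi(e^{-q\epsilon/p}z)$ on the times, and let $X$ be its vector field. The flow takes $\Lambda(w)$ to $\Lambda(e^\epsilon w)$, so $Xs_k=ks_k$ for every integer $k\le N$. Hence $X\Phi_0=0$ and $X\log c=-N/p$. By \eqref{top}, the value of $\lambda(B')$ on $X$ is $N\kappa/p$. Thus $\mu=-\kappa$, and $\lambda(B')=d\Phi$.
\end{proof}

We now return to differential operators. In a quantum curve with $P$ normalized, the second operator has the form $Q=c^q(\partial_x^q+f(x)\partial_x^{q-1}+\cdots)$ with $c$ independent of $x$. It becomes normalized after conjugating by $\exp(\frac1q\int_0^xf)$ and passing to the variable $x/c$. We call the result of applying these two operations to $(Q,-P)$ the \emph{dual curve}. If $Q$ is already normalized and $c=1$, this is just $(Q,-P)$.

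\begin{thm}\label{curves}
Let $(P,Q)$ be a scalar quantum curve of any bi-degree $(p,q)$ with $P$ normalized, and let $(P(t),Q(t))$ be its KP family in the times $t_1,\dots,t_N$. Put $\hat t_k=s_k(t)$. Then the KP family of the dual curve, taken at the times $\hat t$, is the dual curve of $(P(t),Q(t))$. Its companion matrix connection is the local Fourier transform of that of $(P(t),Q(t))$, and the two $\tau$-functions satisfy \eqref{intro}.
\end{thm}

\begin{proof}
We work over $R=\CC[\![t-t^0]\!]$ and write the orbit as $V=SH_+$. The two normalizing operations for $Q(t)$ are realized on Laurent series by an isomorphism $U$, namely a function of $-\partial_z$ followed by the substitution $z=w/c$. It preserves degrees and maps $H_+$ onto $\hat H_+$. As in Section \ref{companion}, let $\hat S$ bring the dual curve of $(P(t),Q(t))$ to the form of a branch, and put $\Theta=\hat SUS^{-1}$.

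The operator $\Theta^{-1}w\Theta$ is a pseudodifferential operator $c\partial_x+\cdots$ whose $q$-th power is $Q_0$. By Lemma \ref{root} it equals $W$. So $\Theta F^{-1}$ commutes with $w$, and is multiplication by a unit $g\in R[\![w^{-1}]\!]$. Conjugation by $g$ changes $\hat Q$ by the term $g'/(qw^{q-1}g)=O(w^{-q-1})$. The result again has the form of a branch, so this term is zero. Hence $g\in R^\times$, the dual curve has times $s_k(t)$, and its point of the Grassmannian is
$$\hat S\hat H_+=\Theta V=FV.$$

By Theorem \ref{main}, $FV$ is an orbit. It is therefore the KP orbit of its value at $t=t^0$, which proves the first claim. The local Fourier transform $\mathcal F^{(\infty,\infty)}$ of a connection with coordinate $P$ and derivative $-Q$ is the same topological vector space with coordinate $Q$ and derivative $P$; see \cite{BE}, \cite{ARI}. So the second claim is \eqref{intertwine}. The third is \eqref{duality} with $n=1$ and $\theta=0$.
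\end{proof}

For co-prime $p$ and $q$, restriction to $t_N=p/N$ and $t_{N-1}=0$ recovers \cite[Theorem 1]{LS}. The description of the times given there by inverse functions is the first equation in \eqref{envelope}, which says that
$$w^q=\frac1p\sum_{k=1}^Nkt_kz^{k-p}\qquad\textrm{implies}\qquad z^p=-\frac1q\sum_{k=1}^Nk\hat t_kw^{k-q}+O(w^{-q-1}).$$

\section{Application to p -- q duality of 2D quantum gravity}

The $(p,q)$ and $(q,p)$ minimal models coupled to gravity are described by the $\tau$-functions $\tau_{p,q}$ and $\tau_{q,p}$ of a quantum curve and its dual. By Theorem \ref{curves} their ratio is the same for all solutions of the string equation, whether or not they have a genus expansion. To compute it, note that \eqref{envelope} gives
$$s_k=-\frac1k\Res_z\big(z^p\,y'(z)\,y(z)^{-k/q}\big)\qquad(k\ne0).$$
Set $t_N=p/N$ and $c=1$, and give $t_j$ degree $N-j$. Then $s_k$ is a polynomial in the times with rational coefficients, homogeneous of degree $N-k$. So up to a constant, $\log(\tau_{p,q}/\tau_{q,p})$ is a homogeneous polynomial of degree $2N$.

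For $(p,q)=(3,2)$ and $t_4=0$ we have $y=z^2+t_3+\frac23t_2z^{-1}+\frac13t_1z^{-2}$. This gives
\begin{gather*}
s_5=-\tfrac25,\qquad s_4=0,\qquad s_3=t_3,\qquad s_2=t_2,\qquad s_1=t_1-\tfrac34t_3^2,\\
s_{-1}=-\frac{t_1t_3}{2}-\frac{t_2^2}{3}+\frac{t_3^3}{8},\qquad s_{-2}=-\frac{t_1t_2}{3},\qquad
s_{-3}=-\frac{t_1^2}{12}-\frac{t_1t_3^2}{8}-\frac{t_2^2t_3}{6}+\frac{t_3^4}{64}.
\end{gather*}
Integrating $d\Phi=\sum_{k\geq 1} k\,s_{-k}\,ds_k$ yields \eqref{example}.

The result can be checked in two ways. First, $-\partial_{t_1}^2\Phi=t_3/2$ is the correction term of \cite{FKN}, as quoted in \cite[Section 4]{LS}. Second, $\tau_{3,2}$ does not depend on $t_3$. For the right side of \eqref{example} this amounts to
$$\Big(3\hat t_3\frac{\partial}{\partial\hat t_1}-2\frac{\partial}{\partial\hat t_3}\Big)\log\tau_{2,3}+\frac{\hat t_1^{\,2}}{2}=0,$$
which is the lowest Virasoro constraint of the $(2,3)$ model.

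\section{Application to isomonodromic deformations}\label{iso-section}

We now regard $u=P$ as a coordinate on the line. A branch with $p>0$ is located at $u=\infty$, and there we use the basis $1,\dots,z^{p-1}$ over $R(\!(u^{-1})\!)$. A branch with $p<0$ is located at $u=a$, and there we use the basis $z^{-1},\dots,z^{p}$ over $R(\!(u-a)\!)$. In these bases $\pi$ takes the polynomial part and the principal part, respectively, and
$$-Q=\partial_u-A^0,\qquad \nabla=d_u-B^0,\qquad B^0=B-da\,\partial_u.$$
Here $d_u$ is the differential at fixed $u$, and $A^0$ and $B^0$ are matrices of Laurent polynomials in the local coordinate.

Let $a_1,\dots,a_m\in R$ have invertible differences, and put $f=\prod_\nu(u-a_\nu)$. An \emph{isomonodromic family} is a flat connection $(\partial_u-A,\ d_u-\Omega)$ on $\cM=R[u,f^{-1}]^r$, together with formal gauge transformations
$$G_\infty\in\GL_r(R[\![u^{-1}]\!]),\qquad G_\nu\in\GL_r(R[\![u-a_\nu]\!]).$$
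We require that $G_\infty$ carries a sum $H^\infty$ of branches at $\infty$ to the given connection. We require the same of $G_\nu$ for $H^\nu\oplus T^\nu$, where $H^\nu$ is a sum of branches at $a_\nu$ and $T^\nu$ is a trivial connection of some rank. The $\tau$-function of the family is defined by
\begin{equation}\label{jmu}
d\log\tau_{\rm JMU}=-\sum_{\nu}\Res_{u=a_\nu}\tr\big(G_\nu^{-1}\,\partial_uG_\nu\,B^0_\nu\big)\,du.
\end{equation}
The sum includes $a_\infty=\infty$, the residues are those of one-forms in $u$, and $B^0_\nu$ is zero on $T^\nu$.

When the normal forms are diagonal, \eqref{jmu} is the definition of \cite{JMU}. The families considered there are of the above kind, provided that the type of each diagonal entry stays fixed and the exponents of the regular branches are not integers. A zero entry at a finite pole is allowed, as part of $T^\nu$. Ramified singularities correspond to $|p|>1$; compare \cite{BM}.

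Let $T^\nu_-\subset T^\nu$ be the regular sections. The minimal extension of the family is the module over the Weyl algebra consisting of those elements of $\cM$ whose components in $T^\nu$ lie in $T^\nu_-$ for every $\nu$. The finite poles of its Fourier transform will be the times $b$, so we assume that these do not collide.

\begin{thm}\label{iso}
Consider an isomonodromic family with branches $H_\alpha$. Suppose that the times $b$ of any two branches with $q<0$ are equal or differ by a unit. Then the Fourier transform of its minimal extension is the minimal extension of an isomonodromic family with branches $\hat H_\alpha$, and
$$\tau_{\rm JMU}=\textrm{\rm const}\cdot\exp\Big(\sum_\alpha\Phi_\alpha\Big)\cdot\hat\tau_{\rm JMU}.$$
\end{thm}

\begin{proof}
We show that the minimal extension of a family is an orbit with the same $\tau$-function. We then show that every orbit arises in this way, if the finite locations of its branches are equal or differ by units. The result then follows from Theorem \ref{main}.

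\medskip\noindent\emph{From a family to an orbit.}
Let $H$ be the sum of all the branches and let $T=\bigoplus T^\nu$. Expanding at each pole and applying $G_\nu^{-1}$ embeds $\cM$ in $H\oplus T$. By partial fractions, $\cM$ is a complement to $H_-\oplus T_-$. So the minimal extension projects isomorphically onto a complement $V$ of $H_-$ in $H$, and $V$ is an orbit.

The projection $\pi_V$ is the $H$-block of the projection onto $\cM$. The diagonal block of the latter at $a_\nu$ is $G_\nu^{-1}\pi G_\nu$. Since $\partial_u$ preserves $H_-$, Lemma \ref{trace}(a) lets us replace $B$ by $B^0$ in \eqref{tau}. Hence
$$d\log\tau_V=\sum_\nu\tr\big((G_\nu^{-1}\pi G_\nu-\pi)B_\nu^0\big)=\sum_\nu\tr\big([\pi,G_\nu]B^0_\nu G_\nu^{-1}\big).$$
For matrix Laurent series $G$ and $C$ at any of the poles, one checks on monomials that $\tr([\pi,G]C)=-\Res\tr(C\,\partial_uG)\,du$. This gives \eqref{jmu}.

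\medskip\noindent\emph{From an orbit to a family.}
Let $V$ be an orbit, with its branches grouped by location into $H^\infty$ and the $H^\nu$. Let $V_0=\pi_V(H_+^\infty)$. This is the set of elements of $V$ whose components at all finite points lie in $H_-$, so it is stable under $u$. Let $v_1,\dots,v_r\in V_0$ be the images of the standard basis of $H_+^\infty=R[u]^r$. Their components at infinity form a matrix $1+O(u^{-1})$, which we take as $G_\infty^{-1}$. In particular the $v_i$ are an $R[u]$-basis of $V_0$.

The polynomial $f$ acts invertibly on $H$, and each element of $V$ is sent into $V_0$ by a power of $f$. Thus $\cM=V[f^{-1}]$ is free over $R[u,f^{-1}]$ with basis $v_i$. The operators $-Q$ and $\nabla$ define a flat connection on it.

It remains to construct $G_\nu$ at a finite pole. Put $\varpi=u-a_\nu$ and $L=\bigoplus_iR[\![\varpi]\!]v_i$. The projection to $H^\nu$ extends to a map of connections $\rho:L[\varpi^{-1}]\to H^\nu$. For $e\in H^\nu_-$, the element $\varpi\,\pi_V(\varpi^{-1}e)$ lies in $V_0$ and maps to $e$ modulo $\varpi H_-^\nu$. So $\rho(L)=H^\nu_-$ by Nakayama's lemma.

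The $R[\![\varpi]\!]$-module $\cV=L+V\subset L[\varpi^{-1}]$ is stable under $Q$ and $\nabla$, and $\rho(\cV)=H^\nu$. If $v\in V$ and $\rho(v)\in H_-^\nu$, then a power of $f/\varpi$ sends $v$ into $V_0$, and so $v\in L$. Hence
$$L=\cV\cap\rho^{-1}(H^\nu_-).$$
Therefore $T^\nu_-=\cV\cap\ker\rho$ is the kernel of the surjection $L\to H^\nu_-$, and is free of finite rank over $R[\![\varpi]\!]$. It is stable under $Q$ and $\nabla$. It is thus a flat connection without a pole, and hence trivial.

Let $\cV'=\bigcap_j\varpi^j\cV$. This module is stable under $Q$ and $\nabla$, and $\cV'\cap T^\nu_-=\bigcap_j\varpi^jT^\nu_-=0$. Given $e\in H^\nu$, choose lifts $e_j\in\cV$ of $\varpi^{-j}e$. Then $\varpi^{j+1}e_{j+1}-\varpi^je_j\in\varpi^jT^\nu_-$, so the elements $\varpi^je_j$ converge to a lift of $e$ in $\cV'$. Thus $\rho$ identifies $\cV'$ with $H^\nu$, and
$$\cV\cong H^\nu\oplus T^\nu_-,\qquad L\cong H^\nu_-\oplus T^\nu_-.$$
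The second isomorphism is the required gauge transformation. The minimal extension of the resulting family contains $V$. Both are complements of $H_-$, so they are equal.
\end{proof}

If all branches are regular, then $\Phi=0$ and we recover Harnad's duality \cite{HAR}. The systems of \cite{BOA} and \cite{AM} involve in addition only branches of type $(1,1)$. For these, up to a constant,
$$\Phi=-\frac{t_1^2}{4t_2}\tr\theta-\frac{\tr\theta^2}{2}\log t_2.$$
In both cases the sum $\sum k\,s_ks_{-k}$ and the term containing $pq-1$ are absent; they appear only for branches of other types.

\end{document}
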